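\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\Tcal{\mathcal{T}}
\def\tB{\tilde{B}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\im{\operatorname{im}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}

\title[A Quantum Caldero-Chapoton Formula]{A Quantum Caldero-Chapoton Formula for Arbitrary Valued Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}

Every cluster variable of a quantum cluster algebra is a Laurent polynomial in the variables of any one seed \cite{BZ}. In \cite{R1} Rupel proposed to compute these Laurent polynomials by counting subrepresentations over a finite field, in analogy with the formula of Caldero and Chapoton \cite{CC}. His formula is now known for acyclic initial seeds. In this paper we extend it, by weighting the count, to every cluster monomial, every initial seed, every skew-symmetrizable exchange matrix and every finite field.

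Let $(\Lambda,\tB)$ be a compatible pair. Thus $\tB=(b_{ij})$ is an $m\times n$ integer matrix with principal part $B$, the matrix $\Lambda$ is skew-symmetric, and $\tB^T\Lambda=(D\ \,0)$ with $D=\mathrm{diag}(d_1,\dots,d_n)$, $d_i\in\ZZ_{>0}$. Let $\FF$ be a field with $q$ elements and put $v=\sqrt q$. The quantum torus $\Tcal$ has $\CC$-basis $X^a$, $a\in\ZZ^m$, with $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. We write $[b]_+=\max(b,0)$, and we regard $g\in\ZZ^m$ as a linear form on $\ZZ^n$ by $g(e)=\sum_{i\le n}d_ig_ie_i$.

The valued quiver $Q$ of $(B,D)$ has $\gcd(|b_{ij}|,|b_{ji}|)$ arrows $i\to j$ whenever $b_{ij}>0$. It may have oriented cycles. Let $K_i\subset\bar\FF$ be the extension of $\FF$ of degree $d_i$. A representation $U$ consists of finite-dimensional $K_i$-spaces $U_i$ and a $(K_i\cap K_j)$-linear map for each arrow $i\to j$. We impose no relations and no nilpotency. Write $[U]\in\NN^n$ for the dimension vector, $S_i$ for the simple representation at the vertex $i$, and $\alpha_i=[S_i]$. The Euler form $\dim_\FF\Hom-\dim_\FF\Ext^1$ and its skew-symmetrization are
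\[
\langle e,f\rangle=\sum_id_ie_if_i-\sum_{i,j}d_i[b_{ij}]_+e_if_j,\qquad
\omega(e,f)=\langle f,e\rangle-\langle e,f\rangle .
\]
Let $Gr_e(V)$ be the set of subrepresentations of $V$ of dimension vector $e$. With the sign conventions of the examples in \cite{R1}, Rupel's formula reads
\begin{equation}\label{eq:rupel}
X_V=\sum_e v^{-\langle e,[V]-e\rangle}\,|Gr_e(V)|\,X^{g-\tB e},\qquad\text{where } g(\cdot)=-\langle\,\cdot\,,[V]\rangle .
\end{equation}
The main theorem of \cite{R1} says that \eqref{eq:rupel} gives the cluster variables reached through mutations at sinks and sources. For acyclic $Q$ it gives all non-initial cluster variables, by Qin \cite{Qin} when the $d_i$ are equal and by Rupel \cite{R2} in general. For quivers with cycles and equal $d_i$, there is a formula of Efimov \cite{Ef} through vanishing cycles of a nondegenerate potential, building on \cite{DWZ,Na}; see also Davison \cite{Da}. For cycles and unequal $d_i$, there are commutative formulas of Demonet \cite{De} and Fei \cite{Fei}. They require a suitable group action or a nondegenerate potential on a species, and these need not exist \cite{LZ,Fei}.

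We replace the potential by the following numerical datum.

\begin{definition}\label{def:weight}
A \emph{weight} on $Q$ is a function $w$ from isomorphism classes of representations to $\CC$ such that $w(S_i)=1$ for all $i$, and $w(U)=w(U')w(U/U')$ whenever $U'\subset U$.

For $U\ne0$ put $\epsilon(U)=0$ if $\omega([U],[U'])>0$ for some $U'\subset U$. Otherwise put $\epsilon(U)=\sum_{r\ge1}(-1)^{r-1}n_r/r$, where $n_r$ is the number of chains $0=U^0\subsetneq\dots\subsetneq U^r=U$ with $\omega([U],[U^s])=0$ for all $s$. The weight $w$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{[U]=e}\frac{\epsilon(U)\,w(U)}{|\Aut U|}=0
\end{equation}
for every $e$ with at least two nonzero coordinates.
\end{definition}

Here and below, sums over representations run over isomorphism classes. A weight is given by arbitrary values on the simple representations other than the $S_i$. In particular, the only weight on an acyclic quiver is $w=1$. A polynomial potential $W$ and an additive character $\psi$ of $\FF$ give the weight $\psi(\operatorname{tr}W|_U)$.

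\begin{proposition}\label{prop:weight}
Every valued quiver has a balanced weight over every finite field. There is exactly one balanced weight whose value on a simple representation depends only on its dimension vector, and it takes rational values.
\end{proposition}

We prove Proposition~\ref{prop:weight} in Section~\ref{sec:weight}. The main step is to determine the dimension vectors of the simple representations over an arbitrary finite field (Theorem~\ref{th:simple}).

For $g\in\ZZ^m$ let $Q^g$ be obtained from $Q$ by adding a vertex $0$ with $d_0=1$, together with $[g_i]_+$ arrows $0\to i$ and $[-g_i]_+$ arrows $i\to0$ for each $i\le n$. Let $I^g$ be the injective representation of $Q^g$ characterized by $\Hom(U,I^g)=\Hom_\FF(U_0,\FF)$. It may be infinite-dimensional, but the sets $Gr_{\alpha_0+e}(I^g)$ are finite. Choose a balanced weight $w$ on $Q^g$ and put
\begin{equation}\label{eq:main}
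X_g=\sum_{e\in\NN^n}v^{-\delta_g(e)}\Bigl(\sum_{U\in Gr_{\alpha_0+e}(I^g)}w(U)\Bigr)X^{g-\tB e},
\end{equation}
where $\delta_g(e)=\sum_id_i|g_i|e_i-\langle e,e\rangle$. A \emph{cluster monomial} is a normalized monomial in the variables of some seed, with nonnegative exponents on the mutable ones. Our main result is the following.

\begin{theorem}\label{th:main}
The series $X_g$ does not depend on the choice of $w$, and the family $(X_g)_{g\in\ZZ^m}$ is invariant under mutation of the initial seed in every direction, in the sense of \eqref{eq:inv}. Every quantum cluster monomial equals $X_g$ for a unique $g\in\ZZ^m$.
\end{theorem}

We call this $g$ the \emph{$g$-vector} of the cluster monomial. Since $\FF$ is arbitrary, the theorem also determines the cluster monomials when $q$ is a formal variable.

The weight in \eqref{eq:main} lives on $Q^g$. Our second formula uses one weight on $Q$ for all cluster monomials. Put $h_g(U)=\max_{U'\subset U}\bigl(-g([U/U'])\bigr)$, and define numbers $\nu_g(U)$ recursively by
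\begin{equation}\label{eq:nu}
\sum_{U'\subset U}|\Aut(U/U')|\,\nu_g(U/U')=q^{h_g(U)} .
\end{equation}

\begin{theorem}\label{th:second}
Let $w$ be a balanced weight on $Q$. The quantum cluster monomial with $g$-vector $g$ equals
\begin{equation}\label{eq:second}
\sum_{e\in\NN^n}v^{\langle e,e\rangle+g(e)}\Bigl(\sum_{[U]=e}w(U)\,\nu_g(U)\Bigr)X^{g-\tB e}.
\end{equation}
If $Q$ is acyclic and $g(\cdot)=-\langle\,\cdot\,,[V]\rangle$ with $V$ rigid, then $\nu_g(U)$ is the number of subrepresentations of $V$ isomorphic to $U$, and \eqref{eq:second} is \eqref{eq:rupel}.
\end{theorem}

We prove Theorems~\ref{th:main} and~\ref{th:second} in Section~\ref{sec:def}. The next result shows that the balance condition and the denominators are both forced. Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\ZZ^m$.

\begin{proposition}\label{prop:sharp}\mbox{}
\begin{enumerate}
\item Suppose that $-\varepsilon_1,\dots,-\varepsilon_n$ are, up to frozen coordinates, $g$-vectors of cluster variables. Then every weight for which \eqref{eq:second} gives all cluster variables is balanced.
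\item There is a valued quiver with three vertices, satisfying the hypothesis of \textup{(1)}, on which no balanced weight takes only algebraic integer values. For this quiver no weight $\psi(\operatorname{tr}W)$, and no weight with values $\pm1$, gives all cluster variables.
\end{enumerate}
\end{proposition}

\begin{remark}
Balanced weights take negative values in general. Our formulas therefore do not settle the positivity conjecture for skew-symmetrizable quantum cluster algebras. For the skew-symmetric case see \cite{Da}, and for rank three see \cite{Ta}.
\end{remark}

The function $\epsilon$ is Joyce's \cite{Jo}, taken at the self-stability condition. The sums \eqref{eq:bal} are the initial data of a wall-crossing structure in the sense of Kontsevich and Soibelman \cite{KS}. Bridgeland \cite{Br} used their vanishing to identify the stability and cluster scattering diagrams of an acyclic quiver, and he related wall-crossing to framed representations. For quivers with potential the two diagrams may differ \cite{Mou}. In this language, Proposition~\ref{prop:weight} says that a suitable weight makes them agree for every valued quiver.

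\section{Definitions and Notation}\label{sec:def}

Let $Q$ be any valued quiver. Put
\[
\inn_k(e)=\sum_j[-b_{kj}]_+e_j,\qquad \out_k(e)=\sum_j[b_{kj}]_+e_j,
\]
so that $\omega(e,\alpha_k)=d_k(\inn_k(e)-\out_k(e))$. In a representation $U$ with $[U]=e$, the maps on the arrows ending and starting at $k$ amount to two $K_k$-linear maps
\[
\rho_k^{\inn}:\bigoplus_{j\to k}K_k\otimes_{K_j\cap K_k}U_j\to U_k,\qquad
\rho_k^{\out}:U_k\to\bigoplus_{k\to j}\Hom_{K_j\cap K_k}(K_k,U_j).
\]
The two direct sums have $K_k$-dimensions $\inn_k(e)$ and $\out_k(e)$. The representation $U$ has no quotient $S_k$ exactly when $\rho_k^{\inn}$ is surjective. It has no subrepresentation $S_k$ exactly when $\rho_k^{\out}$ is injective.

Let $G$ be the group of formal series $1+\sum_{0\ne e\in\NN^n}c_eY^e$, where $Y^eY^f=v^{\omega(e,f)}Y^{e+f}$. For a real linear form $\theta$, let $G_\theta^-$, $G_\theta^0$, $G_\theta^+$ be the subgroups of series whose nonconstant terms have $\theta(e)<0$, $\theta(e)=0$, $\theta(e)>0$ respectively. By induction on the degree, each $\Phi\in G$ has a unique factorization
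\[
\Phi=\Phi_\theta^-\Phi_\theta^0\Phi_\theta^+,\qquad \Phi_\theta^\bullet\in G_\theta^\bullet .
\]
For $\theta(e)=0$ let $a_e(\Phi,\theta)$ be the coefficient of $Y^e$ in $\log\Phi^0_\theta$. Put $\theta_e=\omega(e,\cdot)$ and $a_e(\Phi)=a_e(\Phi,\theta_e)$. The following lemma goes back to \cite{KS}.

\begin{lemma}\label{lem:ks}\mbox{}
\begin{enumerate}
\item The numbers $a_e(\Phi)$ determine $\Phi$.
\item If $\theta(e)=0$ and $\theta$ is sufficiently close to $\theta_e$, then $a_e(\Phi,\theta)=a_e(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $a_e(\Phi)$ is $c_e$ plus a polynomial in the $c_f$ with $f<e$. This gives (1).

For (2), work modulo the $Y^f$ with $f\not\le e$. Take $\theta$ so close to $\theta_e$ that the two forms have the same sign on each $f\le e$ with $\theta_e(f)\ne0$. Uniqueness of factorization gives $\Phi^0_{\theta_e}=H^-\Phi^0_\theta H^+$ with $H^\pm\in G^\pm_\theta\cap G^0_{\theta_e}$. If $f+f'=e$ and $\theta_e(f)=0$, then $Y^f$ and $Y^{f'}$ commute. By the Baker--Campbell--Hausdorff formula, the coefficient of $Y^e$ in the logarithm is therefore a homomorphism $G^0_{\theta_e}\to\CC$. It vanishes on $H^\pm$ because $\theta(e)=0$.
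\end{proof}

Fix a weight $w$. For functions $\phi,\chi$ on isomorphism classes define
\[
(\phi*\chi)(U)=\sum_{U'\subset U}\phi(U/U')\chi(U'),\qquad
\int\phi=\sum_U\frac{\phi(U)w(U)}{|\Aut U|}\,v^{\langle [U],[U]\rangle}Y^{[U]} .
\]
For $w=1$ this is Reineke's integration map \cite{Re}, and his argument applies to any weight.

\begin{lemma}\label{lem:int}
We have $\int\phi*\chi=\bigl(\int\phi\bigr)\bigl(\int\chi\bigr)$.
\end{lemma}

\begin{proof}
Let $[A]=a$ and $[C]=c$. Riedtmann's formula gives
\[
\sum_U\frac{|\{U'\subset U: U'\cong A,\ U/U'\cong C\}|}{|\Aut U|}=\frac{q^{-\langle c,a\rangle}}{|\Aut A|\,|\Aut C|}.
\]
Every $U$ that contributes has weight $w(A)w(C)$. It remains to note that $\langle a+c,a+c\rangle-2\langle c,a\rangle=\langle a,a\rangle+\langle c,c\rangle+\omega(c,a)$.
\end{proof}

Put $\Phi^w=\int1$. Call $U$ \emph{$\theta$-semistable} if $\theta([U])=0$ and $\theta\le0$ on all subrepresentations. In any $U$, the subrepresentations on which $\theta$ is maximal form a lattice, with least element $U'$ and greatest element $U''$. The filtration $U'\subset U''\subset U$ is the only one with the following three properties: $\theta>0$ on the nonzero quotients of $U'$; the quotient $U''/U'$ is $\theta$-semistable; and $\theta<0$ on the nonzero subrepresentations of $U/U''$. By Lemma~\ref{lem:int}, the factors $(\Phi^w)^+_\theta$, $(\Phi^w)^0_\theta$, $(\Phi^w)^-_\theta$ are the integrals of the characteristic functions of these three classes.

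Expanding the logarithm, we find that $a_e(\Phi^w)$ is $v^{\langle e,e\rangle}$ times the left side of \eqref{eq:bal}. The part of $\Phi^w$ supported on $\NN\alpha_k$ is $\EE_k(Y^{\alpha_k})$, where $v_k=v^{d_k}$ and
\begin{equation}\label{eq:dilog}
\EE_k(y)=\sum_{r\ge0}\frac{v_k^{r^2}y^r}{|GL_r(K_k)|},\qquad \EE_k(v_k^2y)=(1+v_ky)\,\EE_k(y).
\end{equation}
By Proposition~\ref{prop:weight} and Lemma~\ref{lem:ks}(1), there is a series $\Phi_Q$ such that $w$ is balanced if and only if $\Phi^w=\Phi_Q$.

Fix a vertex $k$, and write $y=Y^{\alpha_k}$ and $\EE=\EE_k(y)$. Primes will refer to $\mu_kQ$. Let $F$ be the linear involution of $\ZZ^n$ which replaces the coordinate $e_k$ by $\inn_k(e)-e_k$. The matrix mutation rule says that $\omega'(e,f)=\omega(Fe,Ff)$. Hence $\tau(Y'^e)=Y^{Fe}$ respects products. Our main tool is the following theorem, proved in Section~\ref{sec:tool}.

\begin{theorem}\label{th:tool}
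There is a series $\Psi$ supported in $\NN^n\cap F\NN^n$ such that
\[
\Phi_Q=\EE_k(y)\,\Psi,\qquad \tau(\Phi_{\mu_kQ})=\Psi\,\EE_k(y^{-1}).
\]
\end{theorem}

We return to the compatible pair. Let $\hat\Tcal\supset\Tcal$ be the ring of series supported in finite unions of translates of $-\tB\NN^n$. We embed $G$ in $\hat\Tcal$ by $Y^e=X^{-\tB e}$. Compatibility shows that this respects products, and that
\begin{equation}\label{eq:comm}
X^gY^e=v^{g(e)}X^{g-\tB e}=q^{g(e)}Y^eX^g .
\end{equation}
Let $b^k$ be the $k$th column of $\tB$. Let $E$ be the involution of $\ZZ^m$ which sends $\varepsilon_k$ to $-\varepsilon_k+[b^k]_+$ and fixes the other $\varepsilon_i$. By \cite[Sections 3 and 4]{BZ}, the mutated seed has $\tB'=E\tB F$ and $\Lambda'=E^T\Lambda E$, and its new variable is $X'_k=X^{E\varepsilon_k}+X^{E\varepsilon_k-b^k}$. Thus $\tau$ extends to the torus $\Tcal'$ by $\tau(X'^a)=X^{Ea}$.

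We use the factorization of mutation due to Fock and Goncharov \cite{FG}. By \eqref{eq:dilog} and \eqref{eq:comm}, the homomorphism $Z'\mapsto\EE\,\tau(Z')\,\EE^{-1}$ from $\Tcal'$ to $\hat\Tcal$ sends each $X'_i$ to its expression in $\Tcal$. Hence it sends the Laurent expansion of a cluster monomial in $\Tcal'$ to its Laurent expansion in $\Tcal$. This gives the following principle.
\begin{itemize}
\item[$(*)$] Suppose that $Z=\EE\,\tau(Z')\,\EE^{-1}$ with $Z,\tau(Z')\in\hat\Tcal$. Then $Z$ is the expansion of a given cluster monomial in $\Tcal$ if and only if $Z'$ is its expansion in $\Tcal'$.
\end{itemize}

Define $g'$ by $Eg'=g-[g_k]_+b^k$. Explicitly,
\begin{equation}\label{eq:g}
g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+g_k-b_{ik}[g_k]_+\quad(i\ne k).
\end{equation}
This is matrix mutation applied to an extra column $-g$. So it is involutive, and $\mu_k(Q^g)=(\mu_kQ)^{g'}$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
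Write $\Phi_{Q^g}=\Phi_0+\Phi_1+\cdots$ according to the degree in $\alpha_0$. A balanced weight on $Q^g$ restricts to a balanced weight on $Q$, so $\Phi_0=\Phi_Q$. We identify $Y^{\alpha_0+e}$ with $X^{g-\tB e}$. Since $\omega(\alpha_0,e)=g(e)$, this is compatible with multiplication by the $Y^f$ on both sides.

The set $Gr_{\alpha_0+e}(I^g)$ is in bijection with the isomorphism classes of representations of dimension vector $\alpha_0+e$ in which no nonzero subrepresentation vanishes at the vertex $0$. These have automorphism group $\FF^*$. Every $U$ with $\dim U_0=1$ has a unique subrepresentation which vanishes at $0$ and has a quotient of this kind. Since $\langle\alpha_0+e,\alpha_0+e\rangle=1-\delta_g(e)$, Lemma~\ref{lem:int} gives
\begin{equation}\label{eq:ratio}
X_g=(v-v^{-1})\,\Phi_1\Phi_0^{-1}.
\end{equation}
In particular $X_g$ is independent of $w$.

Apply Theorem~\ref{th:tool} to $Q^g$, and write $\Psi=\Psi_0+\Psi_1+\cdots$. For $Q^g$ we have $F\alpha_0=\alpha_0+[g_k]_+\alpha_k$, so $Y^{F\alpha_0}$ is identified with $X^{Eg'}=\tau(X'^{g'})$. Formula \eqref{eq:ratio} in the mutated seed now gives $\tau(X'_{g'})=(v-v^{-1})\Psi_1\Psi_0^{-1}$, which lies in $\hat\Tcal$. Comparing with \eqref{eq:ratio} in the initial seed, we obtain
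\begin{equation}\label{eq:inv}
X_g=\EE\,\tau(X'_{g'})\,\EE^{-1}\qquad\text{for all } g\in\ZZ^m.
\end{equation}

If $g_i\ge0$ for all $i\le n$, then $0$ is a source of $Q^g$. Hence $I^g=S_0$ and $X_g=X^g$. Thus a cluster monomial belongs to the family attached to its own seed. By \eqref{eq:inv} and $(*)$, it belongs to the family attached to every seed. Finally $g$ is unique, since $X^g$ is the leading term of $X_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
First let $w$ be any weight. Factor $\Phi^w=\Phi^-\Phi^0\Phi^+$ with respect to $\theta=g(\cdot)$, and put
\[
Z_g=\Phi^-X^g(\Phi^-)^{-1}.
\]
Then $X^{-g}Z_g\Phi^w=(X^{-g}\Phi^-X^g)\,\Phi^0\Phi^+$. For the filtration $U'\subset U''\subset U$ described above we have $-g([U/U''])=h_g(U)$. So \eqref{eq:comm} and Lemma~\ref{lem:int} give $X^{-g}Z_g\Phi^w=\int q^{h_g}$. By \eqref{eq:nu}, this equals $\bigl(\int|\Aut|\,\nu_g\bigr)\Phi^w$. Hence $Z_g$ is the series \eqref{eq:second}.

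Now let $w$ be balanced, and suppose that $g_k\le0$. Then $Eg'=g$ and $g'(e)=g(Fe)$. Let $\Psi^-$ be the negative factor, with respect to $\theta$, of the series $\Psi$ of Theorem~\ref{th:tool}. Since $\theta(-\alpha_k)\ge0$, the negative factor of $\Psi\,\EE_k(y^{-1})$ is $\Psi^-$. The negative factor of $\EE\Psi$ is $\EE\Psi^-$ if $g_k<0$. It is $\EE\Psi^-\EE^{-1}$ if $g_k=0$, and in that case $\EE$ commutes with $X^g$. In both cases
\[
Z_g=\EE\,\tau(Z'_{g'})\,\EE^{-1}.
\]
If $g_k>0$, the same relation holds with the two seeds exchanged. If $g_i\ge0$ for all $i\le n$, then $\Phi^-=1$ and $Z_g=X^g$. The first assertion now follows from $(*)$, by induction on the number of mutations.

Finally let $Q$ be acyclic and $V$ rigid, with $g(\cdot)=-\langle\,\cdot\,,[V]\rangle$. For each quotient $\bar U$ of $U$ we have
\[
\langle[\bar U],[V]\rangle\le\dim_\FF\Hom(\bar U,V)\le\dim_\FF\Hom(U,V).
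\]
Take for $\bar U$ the image of the map $U\to V^r$ given by a basis of $\Hom(U,V)$. Then $\Ext^1(\bar U,V)$ is a quotient of $\Ext^1(V^r,V)=0$, and both inequalities are equalities. Hence $q^{h_g(U)}=|\Hom(U,V)|$. Sorting homomorphisms by their kernels, we see from \eqref{eq:nu} that $|\Aut U|\,\nu_g(U)$ is the number of embeddings $U\to V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(1)]
If the mutable part of $g$ is $-\varepsilon_i$, then $\Phi^+=1$, so $Z_g=\Phi^wX^g(\Phi^w)^{-1}$. By hypothesis and Theorem~\ref{th:second}, the series $\Phi_Q^{-1}\Phi^w$ commutes with $X^g$. By \eqref{eq:comm}, it involves only exponents with $e_i=0$. This holds for all $i$, so $\Phi^w=\Phi_Q$.
\end{proof}

\section{Examples}

In this section any compatible pair with the given principal part may be used. We write $w_e$ for the value of the distinguished weight of Proposition~\ref{prop:weight} on the simple representations of dimension vector $e$.

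The following form of \eqref{eq:bal} is convenient. Suppose that $e_j=1$ and $\theta_e(\alpha_i)\le0$ for all $i\ne j$. In Lemma~\ref{lem:ks}(2) we may take $\theta(\alpha_i)<0$ for all $i\neq j$. Then $\theta(f)\neq0$ for $0<f<e$, and a representation $U$ of dimension vector $e$ is $\theta$-semistable exactly when $U_j$ generates it. So \eqref{eq:bal} becomes
\begin{equation}\label{eq:cyc}
\sum_{[U]=e,\ U_j\text{ generates }U}\frac{w(U)}{|\Aut U|}=0 .
\end{equation}

\subsection{The Oriented Triangle}
Let $Q$ be $1\to2\to3\to1$ with all $d_i=1$. For $e=(1,1,1)$, equation \eqref{eq:cyc} reads $1+(q-1)w_e=0$. Take $g=-\varepsilon_1$. For $e=0$, $\alpha_1$ and $\alpha_1+\alpha_3$, the Grassmannian in \eqref{eq:main} is one point of weight $1$. These give the three terms of the cluster variable. For $e=(1,1,1)$ the Grassmannian is an affine line, whose weighted count is $1+(q-1)w_e=0$.

\subsection{A Rank 3 Valued Example}
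Let
\[
B=\begin{pmatrix}0&2&-2\\-1&0&2\\1&-2&0\end{pmatrix},\qquad D=\mathrm{diag}(1,2,2),\qquad K=K_2=K_3 .
\]
A representation has $\FF$-linear maps $a:U_1\to U_2$ and $c:U_3\to U_1$, and a pair $b$ of $K$-linear maps $U_2\to U_3$. By \eqref{eq:g}, the mutations $1,2,3,1,3$ take each nonpositive vector $(g_1,g_2,g_3)$ to its negative. So the hypothesis of Proposition~\ref{prop:sharp}(1) holds.

For $e=(1,1,1)$, $(2,1,1)$ and $(2,2,1)$, the values of $\theta_e$ on $\alpha_1,\alpha_2,\alpha_3$ are $(0,-2,2)$, $(0,0,0)$ and $(-2,0,4)$ respectively. Thus \eqref{eq:cyc} applies with $j=3$ in all three cases. In the first case it gives $w_{(1,1,1)}=-1/(q^4-1)$.

Take $g=-\varepsilon_1$ and $e=(1,1,1)$, so that $\delta_g(e)=4$. The Grassmannian has $q^2+1$ points with $a=0$, each of weight $1$. It has $q^4-1$ points with $a\ne0$, each of weight $w_{(1,1,1)}$. The coefficient of $X^{g-\tB e}$ is therefore $v^{-4}(q^2+1-1)=1$. Without coefficients and at $q=1$, this is the term $x_3/(x_1x_2)$ of the cluster variable
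\[
\frac{x_1^2+(x_2+x_3)^2}{x_1x_2x_3},
\]
which is obtained by the mutations $1,2,3,1$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(2)]
Let $U$ be generated by $U_3$, with $[U]=(2,1,1)$ or $(2,2,1)$. Its endomorphism ring embeds in $K$, so it is $\FF$ or $K$. Suppose that it is $K$. Identify $U_1=U_3=K$ by means of the bijection $c$. Then $U_2$ is a quotient of the $K$-bimodule $K\otimes_\FF K=K\oplus\bar K$, where $\bar K$ is twisted by the nontrivial automorphism of $K$ over $\FF$. The maps $b$ commute with both actions of $K$, so they vanish on $\bar K$.

For $[U]=(2,1,1)$ we obtain pairwise nonisomorphic representations $M_b$, $b\in K^2$, with $U_2=K$. There is one more, with $U_2=\bar K$ and $b=0$, and it has weight $1$. For $[U]=(2,2,1)$ we obtain one representation for each $b\in K^2$. It has a subrepresentation $S_2$ with quotient $M_b$, so it has weight $w(M_b)$.

Let $w$ be balanced and put $\sigma=\sum_bw(M_b)$. The two equations \eqref{eq:cyc} read
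\[
\frac{\sigma+1}{q^2-1}+\frac{\xi}{q-1}=0,\qquad \frac{\sigma}{q^2-1}+\frac{\xi'}{q-1}=0,
\]
where $\xi$ and $\xi'$ are sums of values of $w$. Hence $\xi'-\xi=1/(q+1)$, which is not an algebraic integer.
\end{proof}

\section{Proof of Proposition~\ref{prop:weight}}\label{sec:weight}

The next theorem is an analogue, for valued quivers over finite fields, of the criterion of Le Bruyn and Procesi \cite{LP} over $\CC$. Their proof uses general position, which is not available over a small field.

\begin{theorem}\label{th:simple}
Let $e\in\NN^n$ have at least two nonzero coordinates. There is a simple representation of dimension vector $e$ over $\FF$ if and only if the full subquiver on the support of $e$ is strongly connected and
\begin{equation}\label{eq:lp}
e_k\le\min(\inn_k(e),\out_k(e))\qquad\text{for all }k.
\end{equation}
\end{theorem}

To prove it we separate each vertex into a source and a target, and then glue them back. A \emph{system} on a finite nonempty set $I$ consists of the following data:
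\begin{itemize}
\item finite fields $K_i$ of a common characteristic $p$;
\item nonzero finite $K_i$-spaces $U_i$ and $U'_i$ with $\dim U_i=\dim U'_i$;
\item groups $L_{ij}$ of additive maps $U_i\to U'_j$, closed under composition with scalars on both sides.
\end{itemize}
It is \emph{nondegenerate} if:
\begin{itemize}
\item[(N1)] for each $i$, no nonzero vector of $U_i$ is killed by all the $L_{ij}$;
\item[(N2)] for each $j$, the images of the maps in the $L_{ij}$ span $U'_j$;
\item[(N3)] the graph with an arrow $i\to j$ whenever $L_{ij}\ne0$ is strongly connected.
\end{itemize}
A \emph{gluing} is a family of $K_i$-linear isomorphisms $\gamma_i:U'_i\to U_i$. A family of subspaces $M_i\subset U_i$ is \emph{invariant} if $\gamma_jL_{ij}M_i\subset M_j$ for all $i,j$. The gluing is \emph{irreducible} if the only invariant families are $(0)$ and $(U_i)$.

\begin{lemma}\label{lem:glue}
Every nondegenerate system has an irreducible gluing.
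\end{lemma}

\begin{proof}
We use induction on $\sum_i(\dim U_i)^2$.

\emph{Case 1: $|I|=1$.} We drop the indices. The group $L$ is a nonzero module over $K\otimes_{\FF_p}K$. So it contains a map $\ell\ne0$ which is $\sigma$-semilinear for some automorphism $\sigma$ of $K$.

Suppose that $\ell$ is bijective. Let $s$ be the order of $\sigma$, and let $f\in K^\sigma[z]$ be irreducible of degree $\dim U$ with $f(0)\neq0$. The quotient $K[t;\sigma]/(f(t^s))$ of the skew polynomial ring is a central simple algebra of degree $s$ over the finite field $K^\sigma[z]/(f)$. By Wedderburn's theorem it is a matrix algebra. Its simple module has $K$-dimension $\deg f$. On this module $t$ acts as a $\sigma$-semilinear bijection with no nontrivial invariant subspace. Identify the module with $U$, and choose $\gamma$ so that $\gamma\ell=t$.

Suppose that $\ell$ is not bijective. The vectors outside $\ker\ell$ generate $U$ additively. So by (N2) there is a complement $A$ of $\ker\ell$ with $LA\not\subset\im\ell$. By (N1) we have $L(\ker\ell)\ne0$. Since $\im\ell\ne0$, there is a complement $A'$ of $\im\ell$ with $L(\ker\ell)\not\subset A'$. The pairs $(A,\im\ell)$ and $(\ker\ell,A')$, together with the blocks of the maps in $L$, form a nondegenerate system on two vertices. By induction it has an irreducible gluing $(\gamma_1,\gamma_2)$. Put $\gamma=\gamma_1\oplus\gamma_2$.

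The map $\gamma\ell$ permutes the finite set $A$ and kills $\ker\ell$, so one of its powers is the projection onto $A$. Hence an invariant subspace $M\subset U$ is the sum of $M\cap A$ and $M\cap\ker\ell$. These two subspaces form an invariant family, so $M=0$ or $M=U$.

\emph{Case 2: $|I|\ge2$.} Fix $k\in I$ and put $J=I\setminus\{k\}$. For $i\in J$, let $C_i\subset U'_k$ be the span of the images of $L_{ik}$, and let $N_i\subset U_k$ be the common kernel of $L_{ki}$. Write $j\leadsto i$ if there is a path, possibly trivial, from $j$ to $i$ inside $J$. By (N3):
\begin{itemize}
\item for each $j\in J$ there is $i$ with $j\leadsto i$ and $C_i\ne0$;
\item for each $i\in J$ there is $j$ with $j\leadsto i$ and $N_j\ne U_k$.
\end{itemize}
Let $L^\circ$ be the group generated by $L_{kk}$ and all additive maps $U_k\to U_k/N_j\to C_i$ with $j\leadsto i$. The two facts just listed, with (N1) and (N2), show that $(U_k,U'_k,L^\circ)$ is a nondegenerate system on one vertex. By induction it has an irreducible gluing $\gamma_k$. Let $R$ be the ring of additive endomorphisms of $U_k$ generated by $K_k$ and $\gamma_kL_{kk}$. We claim:
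\begin{itemize}
\item[(a)] $\bigcap_{j\in J}N_j$ contains no nonzero $R$-submodule;
\item[(b)] $\sum_{i\in J}R\gamma_kC_i=U_k$;
\item[(c)] if $\emptyset\ne Z\subsetneq J$ is closed under successors for $\leadsto$, then $\sum_{i\in Z}R\gamma_kC_i$ is not contained in $\bigcap_{j\in J\setminus Z}N_j$.
\end{itemize}
Indeed, a submodule violating (a), (b) or (c) would be invariant under $\gamma_kL^\circ$. By the two facts above, it would also be nonzero and proper.

For $i,j\in J$, let $L'_{ij}$ be the group generated by $L_{ij}$ and $L_{kj}R\gamma_kL_{ik}$. This defines a system on $J$. Statements (a), (b), (c) show that it satisfies (N1), (N2), (N3) respectively. By induction it has an irreducible gluing $(\gamma_i)_{i\in J}$.

Let $(M_i)_{i\in I}$ be invariant for $(\gamma_i)_{i\in I}$. Then $M_k$ is an $R$-submodule, and $(M_i)_{i\in J}$ is invariant for the system on $J$. If the latter family is zero, then $M_k=0$ by (a). Otherwise $M_i=U_i$ for all $i\in J$, and $M_k=U_k$ by (b).
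\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
A simple representation has strongly connected support. If it is not one of the $S_k$, then every $\rho_k^{\inn}$ is surjective and every $\rho_k^{\out}$ is injective. So the conditions are necessary.

For the converse we may assume that $e$ has full support. Among the representations of dimension vector $e$ in which every arrow acts nontrivially, choose $U$ maximizing $\sum_k(\operatorname{rk}\rho_k^{\inn}+\operatorname{rk}\rho_k^{\out})$.

Suppose that $\rho_k^{\out}$ kills a vector $x\ne0$. By \eqref{eq:lp} it is not surjective. Keep it on a complement of $K_kx$, and send $x$ to a vector outside its image. This raises its rank and leaves the other maps $\rho_j^{\out}$ unchanged. The image of each arrow can only grow, so no rank drops and no arrow becomes zero. This contradicts maximality.

Suppose that the image of $\rho_k^{\inn}$ misses a vector $x$. By \eqref{eq:lp} the map is not injective. Add to it $\eta(\cdot)x$, where $\eta$ is a $K_k$-linear form that does not vanish on its kernel. This raises its rank and leaves the other maps $\rho_j^{\inn}$ unchanged. The kernel of each arrow can only shrink, which again contradicts maximality.

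Now take $U'_i=U_i$, and let $L_{ij}$ be the bimodule generated by the maps on the arrows $i\to j$. We have shown that this system is nondegenerate. Let $(\gamma_i)$ be an irreducible gluing. Composing the map on each arrow $i\to j$ with $\gamma_j$ gives a representation whose subrepresentations are the invariant families. It is therefore simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
We define the numbers $w_e$ by induction on $\sum_ie_i$. Let $e$ have at least two nonzero coordinates. The weights of the non-simple representations of dimension vector $e$ are already defined and rational. Since $\epsilon(S)=1$ for $S$ simple, equation \eqref{eq:bal} has the form
\[
w_e\sum_{S\text{ simple},\ [S]=e}\frac1{|\Aut S|}+r_e=0
\]
with $r_e$ a known rational number. If there is a simple representation of dimension vector $e$, this has a unique solution $w_e$.

Suppose that there is none. We must show that $r_e=0$. We first find $f$, not proportional to $e$, such that $\theta_e(f)\ge0$ and every representation of dimension vector $e$ has a subrepresentation of dimension vector $f$. By Theorem~\ref{th:simple}, one of the following cases occurs.
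\begin{itemize}
\item The support of $e$ has a nonempty proper subset from which no arrow leads to the rest of the support. Let $f$ be the restriction of $e$ to this subset. Then $\theta_e(f)=\omega(e-f,f)\ge0$.
\item For some $k$ we have $e_k>\out_k(e)$ and $\inn_k(e)\ge\out_k(e)$. Let $f=\alpha_k$.
\item For some $k$ we have $e_k>\inn_k(e)$ and $\out_k(e)\ge\inn_k(e)$. Let $f=e-\alpha_k$.
\end{itemize}
There are forms $\theta$ arbitrarily close to $\theta_e$ with $\theta(e)=0$ and $\theta(f)>0$. For such $\theta$, no representation of dimension vector $e$ is $\theta$-semistable. Direct sums of semistable representations are semistable, so $e$ is not a sum of dimension vectors of semistable representations either. Hence $a_e(\Phi^w,\theta)=0$ for every weight $w$. By Lemma~\ref{lem:ks}(2) we get $a_e(\Phi^w)=0$, that is, $r_e=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:tool}}\label{sec:tool}

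The argument is a quantum form of the mutation invariance of cluster scattering diagrams \cite[Theorem 1.24]{GHKK}; compare also \cite{Mou}. We give it in full for valued quivers. Choose a balanced weight on $Q$, and put
\[
\Phi=\Phi_Q,\qquad \Psi=\EE^{-1}\Phi,\qquad \Xi=\Phi\,\EE^{-1},\qquad \bar\EE=\EE_k(y^{-1}).
\]

Every representation has a unique subrepresentation which has no quotient $S_k$ and whose cokernel is supported at $k$. By Lemma~\ref{lem:int}, $\Psi$ is the integral over the representations with no quotient $S_k$. So its exponents satisfy $0\le e_k\le\inn_k(e)$, that is, they lie in $\NN^n\cap F\NN^n$. Dually, $\Xi$ is the integral over the representations with no subrepresentation $S_k$, and its exponents satisfy $0\le e_k\le\out_k(e)$.

It remains to prove that the series $\Phi^*=\Psi\bar\EE$, which is supported in $F\NN^n$, equals $\tau(\Phi_{\mu_kQ})$. Let
\[
Te=e+(\inn_k(e)-\out_k(e))\,\alpha_k .
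\]
This linear map preserves $\omega$ and fixes $\alpha_k$. We let it act on series by $Y^e\mapsto Y^{Te}$. Then $T\Xi$ is supported in $F\NN^n$.

\begin{lemma}\label{lem:T}
We have $\Phi^*=\bar\EE\cdot T\Xi$.
\end{lemma}

\begin{proof}
Let $r=\inn_k(e)-\out_k(e)$, which does not depend on $e_k$. Put
\[
P_r(y)=\prod_{s=1}^{r}(1+v_k^{1-2s}y)\quad(r\ge0),\qquad
P_r(y)=\prod_{s=1}^{-r}(1+v_k^{2s-1}y)^{-1}\quad(r<0).
\]
We have $Y^ey=v_k^{2r}yY^e$ and $Y^{Te}=v_k^{-r^2}Y^ey^r$. So \eqref{eq:dilog} gives
\[
\EE^{-1}Y^e\,\EE=Y^eP_r(y),\qquad \bar\EE\,Y^{Te}\,\bar\EE^{-1}=Y^eP_r(y),
\]
where $P_r$ is expanded in powers of $y$ in the first identity, and of $y^{-1}$ in the second.

Fix all coordinates of $e$ other than $e_k$. The corresponding parts of $\Psi$ and $\Xi$ are finite sums. Since $\Psi=\EE^{-1}\Xi\,\EE$, the first part is the second multiplied on the right by $P_r(y)$. After clearing denominators this is an identity of finite sums, so it holds for either expansion of $P_r$. Hence $\Psi=\bar\EE\cdot T\Xi\cdot\bar\EE^{-1}$.
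\end{proof}

The factorizations and the numbers $a_e$ of Section~\ref{sec:def} are defined in the same way for series supported in $F\NN^n$ or $T\NN^n$, and Lemma~\ref{lem:ks} applies to them. We put $a_e=0$ when $e$ is outside the cone in question. By uniqueness, a series supported in the intersection of two of these cones has the same factorization in both.

Let $e\in F\NN^n$ not be a multiple of $\alpha_k$. Suppose first that $\omega(e,\alpha_k)\le0$. Choose $\theta$ close to $\theta_e$ with $\theta(e)=0$ and $\theta(\alpha_k)<0$. Then $\EE$ belongs to the negative subgroup and $\bar\EE$ to the positive one. Hence $(\Phi^*)^0_\theta=\Psi^0_\theta=\Phi^0_\theta$, and Lemma~\ref{lem:ks}(2) gives $a_e(\Phi^*)=a_e(\Phi)$.

Suppose next that $\omega(e,\alpha_k)>0$, and put $f=T^{-1}e$. Then $\theta_e\circ T=\theta_f$, and both $\theta_e$ and $\theta_f$ are positive on $\alpha_k$. Lemma~\ref{lem:T} and $\Phi=\Xi\,\EE$ give
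\[
(\Phi^*)^0_{\theta_e}=T\bigl(\Xi^0_{\theta_f}\bigr)=T\bigl(\Phi^0_{\theta_f}\bigr).
\]
Hence $a_e(\Phi^*)=a_f(\Phi)$.

Thus $a_e(\Phi^*)=a_{\pi(e)}(\Phi)$, where $\pi$ is the identity on the half-space $\omega(\cdot,\alpha_k)\le0$ and is $T^{-1}$ on its complement. The map $\pi$ is a positively homogeneous bijection of $\ZZ^n$, and $\pi(F\alpha_j)=\alpha_j$ for $j\ne k$. Since the weight is balanced, $a_e(\Phi^*)$ vanishes unless $e$ is a multiple of some $F\alpha_j$.

For $j\ne k$ we have $a_{rF\alpha_j}(\Phi^*)=a_{r\alpha_j}(\Phi)$, which is the $r$th coefficient of $\log\EE_j$. The same value is obtained for $j=k$, because $F\alpha_k=-\alpha_k$ and the part of $\Phi^*$ supported on $-\NN\alpha_k$ is $\bar\EE$. So $\Phi^*$ and $\tau(\Phi_{\mu_kQ})$ have the same numbers $a_e$. By Lemma~\ref{lem:ks}(1) they are equal. This proves Theorem~\ref{th:tool}. \qed

\end{document}
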